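# A short proof of the Balog–Granville–Soundararajan theorem on multiplicative functions in arithmetic progressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balog, Granville and Soundararajan showed that a multiplicative function bounded by 1 has small mean in every reduced progression of modulus at most $x^{1/A}$, once the contribution of one character is removed. We give a short proof, with smaller error terms. Both ranges of their theorem follow from one inequality, which we prove from the Brun–Titchmarsh inequality and Plancherel's formula. Halász's theorem is not assumed. We also point out a gap in the original argument, concerning the choice of the character, and show how to close it.

## 1. Introduction

### 1.1 The theorem

Throughout, $f$ is multiplicative with $|f|\le1$, $x$ is large, and $p$ denotes a prime. The parameters $Q$ and $A$ lie in one of two ranges:

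- **large range:** $Q=x^{1/A}$ with $20\le A\le\log x$;
- **small range:** $Q=\log x$ and $A=\log^2x$.

For a character $\chi$ mod $k$, put
$$
D(\chi,t)=\sum_{p\le x,\ p\nmid k}\frac{1-\operatorname{Re} f(p)\overline\chi(p)p^{-it}}{p},\qquad d(\chi)=\min_{|t|\le A}D(\chi,t).
$$
Let $\psi$ minimise $d$ among the primitive characters of conductor at most $Q$, and let $r$ be its conductor. For $q\le Q$ and $(a,q)=1$, put
$$
\Delta(\psi)=\sum_{\substack{n\le x\\ n\equiv a\ (q)}}f(n)-\mathbf 1_{r\mid q}\,\frac{\psi(a)}{\phi(q)}\sum_{\substack{n\le x\\ (n,q)=1}}f(n)\overline\psi(n).
$$
Theorem 1 of [BGS] states that, in the large and small ranges respectively,
$$
\Delta(\psi)\ll\frac{x}{q\sqrt{\log A}},\qquad 
\Delta(\psi)\ll\frac{x}{q(\log x)^{1/3+o(1)}}+\frac{x}{(\log x)^{1-o(1)}}. \tag{1}
$$

Let $\psi^*$ be the primitive character that induces a minimiser of $d$ among *all* characters of modulus at most $Q$. Define $\Delta(\psi^*)$ in the same way.

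**Theorem 1.** *Fix a small $\varepsilon>0$. The following bounds hold with implied constants depending only on $\varepsilon$.*

*(a) In the small range, $\displaystyle\Delta(\psi)\ll\frac xq(\log x)^{-1/3+\varepsilon}$.*

*(b) In the large range, $\displaystyle\Delta(\psi^*)\ll\frac xqA^{-1/4+\varepsilon}$ and $\displaystyle\Delta(\psi)\ll\frac x{\phi(q)}A^{-1/4+\varepsilon}$.*

*(c) In the large range, $\displaystyle\Delta(\psi)\ll\frac xqA^{-1/3+\varepsilon}$.*

Parts (a) and (c) imply (1) exactly as printed. Parts (a) and (b) are proved in §§2–4 from textbook tools, and they already contain what the argument of [BGS] gives for (1). In the large range that argument applies the minimality of $\psi$ to characters that may be imprimitive, so it justifies (1) only with $\psi^*$ in place of $\psi$.

For $\psi$ itself, (b) gives (1) whenever $q/\phi(q)\ll A^{1/5}$, and hence for every $q$ once $A\ge(\log\log x)^5$. Part (c) is needed only for the remaining corner. Its proof is that of (a), with the Siegel–Walfisz theorem replaced by the zero-free half-plane of the recent preprint [O]. Nothing else here depends on [O]. In §5 we show that this corner is hard for any method: the printed statement implies a case of Vinogradov's conjecture on least non-residues.

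### 1.2 Earlier proofs

The proof in [BGS] treats the two ranges separately. It quotes Halász's theorem, a Lipschitz estimate for mean values, and the Siegel–Walfisz theorem. For large moduli it also uses the large sieve, a stability theorem for approximate characters, and either a prime number theorem of Linnik's strength or Friedlander's sieve substitute for it.

Power savings are known when the exceptional character may depend on $q$.

- Elliott [E] removes the principal character and one other, and saves a fixed power of $\log x/\log q$. Elliott and Kish [EK1, EK2] refine this, and [EK1] replaces $x/\phi(q)$ by $x/q$. The method of [E, EK1] first treats functions supported on large primes, using a refinement of Halász's theorem. It then restores the small primes by counting smooth numbers in progressions.
- Granville, Harper and Soundararajan [GHS1, Theorem 1.8] obtain the error $\frac{x}{\phi(q)}L^{-(1-1/\sqrt2)}\log L$, where $L=\log x/\log(q\log x)$, for functions with $|\Lambda_f|\le\Lambda$. This is the simplest earlier approach that I know. It factors $f$ into small-prime and large-prime parts, and uses a contour integral with two auxiliary integrations, a truncated Perron formula and Shiu's theorem.

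As stated, these results do not contain (1).

### 1.3 What is new

The contribution is the simplicity of the proof rather than the size of the exponents. The skeleton of §2 is that of Halász [H] and Montgomery [M]: insert a logarithm, pass to an average, and apply Plancherel's formula. The cutting into scales is borrowed from [GHS2]. There are three simplifications.

1. The argument is run once, on the error term $\Delta$ itself. Removing a character changes the indicator of the progression into a weight that is just as easy to handle. No individual character sum of $f$ is estimated.
2. The function $f$ is never factored. Small primes are discarded only from the inserted logarithm, and the cost is found by counting integers in progressions. This handles every multiplicative $f$ and gives $x/q$ directly, without Shiu's theorem or smooth numbers.
3. The exponent $1/3$ comes from one polynomial identity. This replaces Lemma 3.3 of [BGS] and its analysis by the order of a character. Their Lemma 3.1 is not needed.

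### 1.4 Tools

We use the estimates of Chebyshev and Mertens freely, including two standard consequences. For $V\ge\max(k,2)$,
$$
\sum_{n\le V,\ (n,k)=1}\frac1n\ll\exp\Big(\sum_{p\le V,\ p\nmid k}\frac1p\Big)\asymp\frac{\phi(k)}k\log V. \tag{2}
$$
For any character $\xi$ and real $\tau$,
$$
\operatorname{Re}\sum_{p\le x}\frac{\xi(p)}{p^{1+i\tau}}=\log\Big|L\Big(1+\frac1{\log x}+i\tau,\xi\Big)\Big|+O(1). \tag{3}
$$
The Brun–Titchmarsh inequality [MV1, Theorem 2] says that an interval of length $H>q$ contains at most $2H/(\phi(q)\log(H/q))$ primes from a reduced class mod $q$.

Part (b) uses nothing else about primes. For the exponent $1/3$ we also use the Siegel–Walfisz theorem, as [BGS] does, and the bound $1/\zeta(\sigma+it)\ll\log(|t|+2)$ for $\sigma>1$ [MV2, Theorem 6.7].

## 2. The main inequality

Let $X$ be the set of all characters mod $q$, with at most one omitted. For a reduced class $b$ mod $q$, put
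$$
w_b(n)=\frac1{\phi(q)}\sum_{\chi\in X}\chi(b)\overline\chi(n),\qquad E(v,b)=\sum_{n\le v}f(n)w_b(n).
$$
Sums over $b$ run over the reduced classes, and $b/\ell$ denotes division mod $q$.

**Proposition 2.** *Let $B\ge10$ and suppose that $y:=x^{1/B}\ge(qB)^2$. If $D(\chi,t)\ge\log B-C$ for all $\chi\in X$ and $|t|\le B^3$, then for $(a,q)=1$,*
$$
E(x,a)\ll_C\frac xq\cdot\frac{\log B}{B}.
$$

*Proof.* We may assume that $f(p^j)=0$ for $p>x$, so that $\sum|f(n)|/n$ converges.

The weight $w_b(n)$ is $\mathbf 1_{n\equiv b}$ minus at most one term $\chi(b)\overline\chi(n)/\phi(q)$. Hence it vanishes unless $(n,q)=1$, and
$$
\sum_{u<n\le u+H}|w_b(n)|\le2\Big(\frac Hq+1\Big),\qquad\sum_b|w_b(n)|\le2. \tag{4}
$$
Also $w_b(\ell n)=w_{b/\ell}(n)$ when $(\ell,q)=1$.

If $V\ge y$ and $V/B\le H\le V$, then $H/q\ge\sqrt V$. So Brun–Titchmarsh gives
$$
\sum_{\substack{V-H<p\le V\\ p\equiv b\ (q)}}\log p\le\frac{4H}{\phi(q)}. \tag{5}
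$$

**Step 1: inserting a logarithm.** We claim that for $y^2\le v\le x$,
$$
E(v,b)\log v=R(v,b)+O\Big(\frac vq\log y\Big),\qquad R(v,b):=\sum_{p>y}f(p)\log p\;E(v/p,\,b/p). \tag{6}
$$
Let $\mathcal P$ consist of the primes up to $y$ and all prime powers $p^j$ with $j\ge2$. We have $\log n=\sum_{\ell\mid n}\Lambda(\ell)$, and $f(n)=f(p)f(n/p)$ when $p\,\|\,n$. Hence, for $n\le v$,
$$
\Big|f(n)\log v-\sum_{p\mid n,\ p>y}f(p)f(n/p)\log p\Big|\le\log\frac vn+3\sum_{\ell\mid n,\ \ell\in\mathcal P}\Lambda(\ell).
$$
Multiply by $|w_b(n)|$ and sum over $n\le v$. By (4), the error in (6) is
$$
\ll\int_1^v\Big(\frac uq+1\Big)\frac{du}u+\sum_{\ell\in\mathcal P,\ \ell\le v}\Lambda(\ell)\Big(\frac v{\ell q}+1\Big)\ll\frac vq\log y+y+\sqrt v.
$$
Since $y\le\sqrt v\le v/q$, the claim follows.

**Step 2: passing to an average.** Put $S(v)=\sum_b|E(v,b)|$. For $x-x/B\le u\le x$, (4) gives $E(x,a)=E(u,a)+O(x/(qB))$. Since $\log x=B\log y$, (6) yields
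$$
|E(x,a)|\log x\ll\sum_{p>y}\log p\;|E(u/p,\,a/p)|+\frac xq\log y.
$$
Average over $u$, substitute $u=pv$, and group the primes by $b=a/p$. As $p\le x/v$, the average of the sum is at most
$$
B\int_1^{x/y}\sum_b|E(v,b)|\sum_{\substack{(1-1/B)x/v<p\le x/v\\ p\equiv a/b\ (q)}}\log p\ \frac{dv}v.
$$
By (5), the inner sum is at most $4x/(vB\phi(q))$. Therefore
$$
|E(x,a)|\log x\ll\frac x{\phi(q)}\int_1^xS(v)\frac{dv}{v^2}+\frac xq\log y. \tag{7}
$$
Put $\rho=\frac{\phi(q)}q\log y$. It remains to show that the integral in (7) is $\ll\rho\log B$.

**Step 3: Plancherel's formula, twice.** If $\sum|c(n)|/n<\infty$, write $\hat c(\chi,t)=\sum_n c(n)\overline\chi(n)n^{-1-it}$. The function $u\mapsto e^{-u}\sum_{n\le e^u}c(n)\overline\chi(n)$ is bounded and integrable, and its Fourier transform is $\hat c(\chi,t)/(1+it)$. Plancherel's formula and the orthogonality of characters give
$$
\sum_b\int_1^\infty\Big|\sum_{n\le v}c(n)w_b(n)\Big|^2\frac{dv}{v^3}=\frac1{2\pi\phi(q)}\sum_{\chi\in X}\int_{\mathbb R}\frac{|\hat c(\chi,t)|^2}{1+t^2}\,dt. \tag{8}
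$$

Fix $Z$ with $y^4\le Z\le x$. Let $g(p)=f(p)\log p$ for $y<p\le Z$, and let $g$ vanish at all other integers.

First apply (8) with no character omitted, so that $w_b(n)=\mathbf 1_{n\equiv b}$, and with $c(n)=g(n)n^{-ij}$ for $j\in\mathbb Z$. By (5), the sum over $n$ is $\ll\min(v,Z)/\phi(q)$. So the left side is $\ll(\log Z)/\phi(q)$. Keeping only $0\le t\le1$ on the right gives
$$
\sum_{\chi\bmod q}\int_j^{j+1}|\hat g(\chi,t)|^2\,dt\ll\log Z. \tag{9}
$$

Next, the Euler product and (2) give
$$
|\hat f(\chi,t)|\ll\exp\Big(\operatorname{Re}\sum_{p\le x}\frac{f(p)\overline\chi(p)}{p^{1+it}}\Big)\ll B\rho\,e^{-D(\chi,t)}.
$$
For $\chi\in X$ this is $\ll\rho(1+|t|)^{1/3}$. This follows from the hypothesis when $|t|\le B^3$, and from $D\ge0$ otherwise.

Now apply (8) with the given set $X$ and the Dirichlet convolution $c=f*g$. Then $\hat c=\hat f\hat g$, and for $v\le Z$ the sum over $n$ equals $R(v,b)$. By (9),
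$$
\sum_b\int_1^Z|R(v,b)|^2\frac{dv}{v^3}\ll\frac{\rho^2}{\phi(q)}\sum_{j\in\mathbb Z}\frac{\log Z}{(1+|j|)^{4/3}}\ll\frac{\rho^2\log Z}{\phi(q)}.
$$
The Cauchy–Schwarz inequality gives $\sum_b\int_1^Z|R(v,b)|v^{-2}\,dv\ll\rho\log Z$. On $[\sqrt Z,Z]$ we may use (6), with $\log v\asymp\log Z$. Its error term, summed and integrated in the same way, also contributes $O(\rho\log Z)$. Thus
$$
\int_{\sqrt Z}^{Z}S(v)\frac{dv}{v^2}\ll\rho.
$$
Taking $Z=x,x^{1/2},x^{1/4},\dots$ covers $[y^4,x]$ by $O(\log B)$ such intervals. Finally, (4) and (2) give
$$
\int_1^{y^4}S(v)\frac{dv}{v^2}\le2\sum_{n\le y^4,\ (n,q)=1}\frac1n\ll\rho.
$$
So the integral in (7) is $\ll\rho\log B$, as required. ∎

The case $q=1$ is a form of Halász's theorem.

## 3. Two characters cannot both be close to $f$

Consider the following statement.

> **(SW)** For every $\varepsilon>0$ and every non-principal character $\xi$ of modulus at most $Q^2$,
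> $$\sum_{p\le v}\xi(p)\ll_\varepsilon\frac v{(\log x)^4}\qquad\text{for }\exp((\log x)^\varepsilon)\le v\le x.$$

In the small range this is the Siegel–Walfisz theorem [D, Chapter 22], because $\log x\le(\log v)^{1/\varepsilon}$.

**Lemma 3.** *Let $\chi$ and $\chi'$ have moduli at most $Q$ and be induced by different primitive characters.*

*(i) In the large range, $d(\chi)+d(\chi')\ge\frac12\log(A/\log A)-O(1)$.*

*(ii) In either range, (SW) implies $d(\chi)+d(\chi')\ge(\frac23-\varepsilon)\log\log x-O_\varepsilon(1)$.*

*Proof.* Let $m\le Q^2$ be the product of the moduli, so that $\xi=\chi\overline{\chi'}$ is non-principal mod $m$. Let the two minima be attained at $t$ and $t'$. Put $\tau=t'-t$ and $z_p=\xi(p)p^{-i\tau}$. Write $\sum'$ for a sum over $p\le x$ with $p\nmid m$. As in [BGS], the bound $|f(p)|\le1$ gives
$$
d(\chi)+d(\chi')\ge{\sum}'\ \frac{2-|\chi(p)p^{it}+\chi'(p)p^{it'}|}p={\sum}'\ \frac{2-|1+z_p|}p. \tag{10}
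$$
If $|z|=1$ and $h=|1+z|\in[0,2]$, then $\operatorname{Re}z=\frac12h^2-1$ and $\operatorname{Re}(z^2)=\frac12h^4-2h^2+1$. Expanding shows that
$$
2-h=\tfrac12(1-\operatorname{Re}z)+\tfrac14(2-h)^2, \tag{11}
$$
$$
2-h=\tfrac23-\tfrac79\operatorname{Re}z+\tfrac19\operatorname{Re}(z^2)+\tfrac1{18}(h-1)^2(2-h)(h+4). \tag{12}
$$
In each identity the last term is non-negative.

(i) Put $s=1+1/\log x+i\tau$ and $N=m(2+2A)\ge m|s|$. The partial sums of $\xi$ are bounded by $m$, so $\sum_{n>N}\xi(n)n^{-s}\ll m|s|/N\le1$. By (2),
$$
|L(s,\xi)|\ll\sum_{n\le N,\ (n,m)=1}\frac1n\ll\frac{\phi(m)}m\log N.
$$
Now (2) and (3) give
$$
{\sum}'\ \frac{1-\operatorname{Re}z_p}p\ge\log\frac{\log x}{\log N}-O(1).
$$
Since $\log Q\ge1$, we have $\log N\ll\log Q\log A$, while $\log x=A\log Q$. The claim follows from (10) and (11).

(ii) Put $Y=\exp((\log x)^\varepsilon)$. As $|\tau|\le2\log^2x$, partial summation and (SW) give
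$$
\sum_{Y<p\le x}\frac{z_p}p\ll_\varepsilon\frac{1+|\tau|}{(\log x)^3}\ll1.
$$
Bounding the primes up to $Y$ trivially, we get $|\sum'z_p/p|\le\varepsilon\log\log x+O_\varepsilon(1)$. The same bound holds for $\sum'z_p^2/p$ if $\xi^2$ is non-principal.

Note that $\sum_{p\mid m}1/p\ll\log\log\log x$. So if $\xi^2$ is principal, (3) and the bound for $1/\zeta$ give $\operatorname{Re}\sum'z_p^2/p\ge-O(\log\log\log x)$. Also $\sum'1/p=\log\log x-O(\log\log\log x)$. The claim follows from (10) and (12). ∎

## 4. Proof of Theorem 1(a) and (b)

Let $X$ be the set of characters mod $q$ not induced by $\psi$. It omits one character if $r\mid q$ and none otherwise, so $\Delta(\psi)=E(x,a)$. When treating $\psi^*$, define $X$ with $\psi^*$ instead.

Put $K=A$ in the large range and $K=\log x$ in the small range. For $0<B\le K^{1/3}$ we have
$$
d(\chi)\ge\log B-O_\varepsilon(1)\ \text{ for all }\chi\in X\quad\Longrightarrow\quad E(x,a)\ll_\varepsilon\frac xq\cdot\frac{\log K}B. \tag{13}
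$$
For $B<10$ this follows from the trivial bound (4). For $B\ge10$ it follows from Proposition 2, because $B^3\le A$ and $x^{1/B}\ge(QB)^2$. To check the last inequality, note that $x^{1/B}\ge Q^{B^2}\ge Q^2e^{B^2-2}$ in the large range, and $x^{1/B}\ge\exp((\log x)^{2/3})$ in the small range.

Let $\chi\in X$. Replacing $\chi$ by the primitive character inducing it increases $d$ by at most $2\sum_{p\mid q}1/p\le2\log(q/\phi(q))$. The minimality of $\psi$ therefore gives
$$
d(\chi)\ge\frac{d(\chi)+d(\psi)}2-\log\frac q{\phi(q)}. \tag{14}
$$

**(a)** Since $q/\phi(q)\ll\log\log x$, Lemma 3(ii) and (14) let us take $B=K^{1/3-\varepsilon}$ in (13).

**(b)** For $\psi$, Lemma 3(i) and (14) let us take $B=A^{1/4-\varepsilon}\phi(q)/q$. For $\psi^*$, let $\chi'$ be the minimiser that it induces. Then $d(\chi)\ge\frac12(d(\chi)+d(\chi'))$, so Lemma 3(i) lets us take $B=A^{1/4-\varepsilon}$.

In each case, (13) gives the stated bound with $2\varepsilon$ in place of $\varepsilon$. ∎

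## 5. The choice of the exceptional character

### 5.1 Proof of Theorem 1(c)

We quote the main result of [O]: *no Dirichlet $L$-function has a zero with $\operatorname{Re}s>7/8$.* By the explicit formula [D, Chapters 19–20], it gives
$$
\sum_{p\le v}\xi(p)\ll v^{7/8}\log^2(mv)
$$
for non-principal $\xi$ mod $m$. Since $Q^2\le x$, (SW) therefore holds in the large range too. The proof of (a) now applies word for word, with $K=A$. ∎

### 5.2 Why the printed statement needs an extra input

The last proof in [BGS, §5] deduces a lower bound for $d(\chi)$ from one for $d(\chi)+d(\psi)$, where $\chi$ mod $q$ may be imprimitive. This overlooks the last term of (14). Replacing $\psi$ by $\psi^*$ repairs the step at no cost. The next result shows that keeping $\psi$ is a different matter.

**Proposition 4.** *Assume the large-range bound in (1), with $\psi$ as printed. Let $\xi$ be a primitive character mod $k>1$, and let $n_\xi$ be the least prime $p$ with $\xi(p)\notin\{0,1\}$. Then*
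$$
\log n_\xi\ll\sqrt{\phi(k)/k}\,\log k.
$$

*Proof.* Let $f$ be the principal character mod $k$. Take $q=k$, $a=1$, $Q=2k$ and $x=Q^A$, where $A$ is a large absolute constant.

If $\psi$ were not the trivial character $\mathbf 1$, the second term of $\Delta(\psi)$ would have absolute value at most 1. Then $|\Delta(\psi)|\ge x/k-2$, contradicting (1). So $\psi=\mathbf 1$. Since $f(p)=0$ for $p\mid k$,
$$
\sum_{p\mid k}\frac1p\le d(\mathbf 1)\le d(\xi)\le D(\xi,0)\le\sum_{n_\xi\le p\le x}\frac2p=2\log\frac{\log k}{\log n_\xi}+O(1).
$$
The left side is $\log(k/\phi(k))+O(1)$, and the claim follows. ∎

Thus the printed statement gives Vinogradov's bound $n_\xi=k^{o(1)}$ whenever $\phi(k)/k\to0$. For example, $k$ may be a large prime times a primorial that grows arbitrarily slowly. Burgess's method gives only a fixed power of $k$ here, and to my knowledge this case was open before 2026. Any proof of the printed statement must settle it, whereas the version with $\psi^*$ needs only §2, Lemma 3(i) and §4.
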